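\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\BS}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\ga}{\mathcal{GA}}
\newcommand{\ld}{\operatorname{ld}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title{A sublinear determinant twist for Schur powers of nef vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $E$ be a nef vector bundle on a projective variety $X$, and let $\lambda$
be a partition of length $h$. Arapura \cite[Theorem 2]{A} proved that
$\BS^\lambda(E)\otimes(\det E)^h$ is geometrically semipositive, and that it is
geometrically positive when $E$ is also big. From this he obtained a
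Kawamata--Viehweg--Koll\'ar theorem for vector bundles. The purpose of this
paper is to lower the exponent $h$.

The examples which force this exponent live on varieties of dimension greater
than $h$. We show (theorem \ref{thm:main}) that in dimension $n$ it can be
replaced by an explicit real number $t(n,h)$, independent of $X$, of the rank
of $E$ and of the sizes of the parts of $\lambda$. This number is smaller than
$h$ whenever $h\ge n$, and for fixed $n$ it is $O(h^{1-1/n})$. On a surface it
is at most $\sqrt{2h}$. When $h\ge n$ the bigness of $E$ can also be weakened
to that of $\det E$. The best exponent one could hope for is $\min(h,n-1)$. We
obtain it when $E$ is a quotient of a geometrically semipositive bundle
(theorem \ref{thm:quot}), but we do not know whether it suffices for every nef
bundle.

The first section adds three lemmas to the theory of geometrically acyclic
sheaves. The second shows that high symmetric powers of $E^{\oplus h}$ are
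close to being sums of line bundles. These are combined in the third section
by an induction on dimension. The last two sections treat the optimal exponent
and the vanishing theorems, and an inequality between symmetric functions is
left to the appendix.

Varieties are irreducible and defined over $\C$, and $\PP(E)$ parametrizes
one-dimensional quotients. Line bundles are written additively when they are
combined with rational or real divisors, and pullbacks are often suppressed.

\section{Geometric Acyclicity}

We recall the definitions of \cite{A}. The class $\ga=\bigcup_X\ga(X)$ of
\emph{geometrically acyclic} sheaves is the smallest class of coherent sheaves
on projective varieties with the following two properties. It contains
$f_*\omega_Y\otimes L$ whenever $f:Y\to X$ is a morphism from a smooth
projective variety and $L$ is ample on $X$. It is closed under extensions,
direct summands and direct images. Its members have no higher cohomology
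\cite[Theorem 1]{A}.

A vector bundle $V$ on $X$ is \emph{geometrically semipositive} if
$\F\otimes V\in\ga(X)$ for all $\F\in\ga(X)$. It is \emph{geometrically
positive} if moreover $f_*\omega_Y\otimes V\in\ga(X)$ for every surjection
$f:Y\to X$ from a smooth projective variety. Both properties pass to direct
summands and tensor products, and nef line bundles are geometrically
semipositive \cite[\S2]{A}.

\begin{lemma}\label{lem:sandwich}
Let $\F_0\subseteq\F_1\subseteq\F_2$ be coherent sheaves on $X$. If $\F_1$ and
$\F_2/\F_0$ lie in $\ga(X)$, then so does $\F_2$.
\end{lemma}

\begin{proof}
Use the exact sequence
$0\to\F_1\to\F_2\oplus(\F_1/\F_0)\to\F_2/\F_0\to0$.
\end{proof}

The next lemma is a standard consequence of Saito's theory \cite{S1,S2}.

\begin{lemma}\label{lem:weight}
Let $g:Y\to W$ be a morphism of projective varieties with $Y$ smooth, and let
$R$ be a reduced simple normal crossing divisor on $Y$. Let $R^{(l)}$ be the
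disjoint union of the $l$-fold intersections of its components. Then
$g_*\omega_Y(R)/g_*\omega_Y$ has a finite filtration whose successive quotients
are direct summands of the sheaves $g_*\omega_{R^{(l)}}$, $l\ge1$.
\end{lemma}

\begin{proof}
Embed $W$ in a projective space and put $m=\dim Y$. Let $\mathcal M$ be the
mixed Hodge module $j_*\Q^H_{Y-R}[m]$, where $j$ is the inclusion of $Y-R$. We
use right $D$-modules. Then $F_{-m-1}\mathcal M=0$ and
$F_{-m}\mathcal M=\omega_Y(R)$. The weight filtration $\mathsf W$ begins in
weight $m$, and $F_{-m}\mathrm{gr}^{\mathsf W}_{m+l}\mathcal M$ is the direct
image of $\omega_{R^{(l)}}$, with $R^{(0)}=Y$.

Filter $\mathcal H^0g_*\mathcal M$ by the images of the
$\mathcal H^0g_*\mathsf W_{m+l}\mathcal M$. The $l$th quotient is a subquotient
of $\mathcal H^0g_*\mathrm{gr}^{\mathsf W}_{m+l}\mathcal M$. The latter is pure
and polarizable, hence semisimple, so this subquotient is a direct summand. Now
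apply the exact functor $F_{-m}$. By the strictness of direct images,
$F_{-m}\mathcal H^0g_*\mathcal N=g_*F_{-m}\mathcal N$ whenever
$F_{-m-1}\mathcal N=0$. We get a filtration of $g_*\omega_Y(R)$ which begins
with $g_*\omega_Y$ and has the required quotients.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $g$ and $R$ be as above. Let $B$ be a $\Q$-divisor with coefficients in
$[0,1)$, having no component in common with $R$, such that $B+R$ has simple
normal crossing support. Let $N$ be a divisor with $N\sim_\Q B+g^*D$, where $D$
is a $\Q$-Cartier divisor on $W$. Then there are a finite surjection
$\sigma:W_1\to W$ and a line bundle $M_1\sim_\Q\sigma^*D$ with the following
properties.
\begin{enumerate}
\item The sheaf $g_*\omega_Y(N)$ is a direct summand of
$\sigma_*(g_{1*}\omega_{Y_1}\otimes M_1)$ for some morphism $g_1:Y_1\to W_1$
from a smooth projective variety. In particular it lies in $\ga(W)$ if $D$ is
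ample.
\item The quotient $g_*\omega_Y(N+R)/g_*\omega_Y(N)$ is obtained by extensions
and direct summands from sheaves $\sigma_*(g_{1*}\omega_S\otimes M_1)$, where
$S\subset Y_1$ is smooth and $\sigma g_1(S)\subseteq g(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Bloch--Gieseker covering \cite[4.1.10]{L} provides $\sigma$ and $M_1$. Choose
a generically finite surjection $\rho:Y_1\to Y$ from a smooth projective
variety, together with $g_1$ satisfying $\sigma g_1=g\rho$, such that
$R_1=(\rho^*R)_{red}$ has simple normal crossings, $\rho^*B$ is integral, and
$\rho^*(N-B)\sim g_1^*M_1$. To do this, take a component of $Y\times_WW_1$
dominating $Y$, adjoin roots of local equations of the components of $B$,
resolve singularities, and kill the remaining torsion line bundle by an \'etale
cover.

The pair $(Y,B)$ is klt, and $(Y,B+R)$ is log canonical and klt away from $R$.
Thus the integral divisors
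$$K_{Y_1/Y}-\rho^*B,\qquad K_{Y_1/Y}+R_1-\rho^*(B+R)$$
have coefficients greater than $-1$, and so are effective. Pullback of forms
therefore gives compatible maps
$$\omega_Y\to\rho_*\omega_{Y_1}(-\rho^*B),\qquad
\omega_Y(R)\to\rho_*\omega_{Y_1}(R_1-\rho^*B).$$
Since $\rho^*B\ge0$ and $R_1\le\rho^*R$, the trace divided by $\deg\rho$ is a
left inverse of both. Twist by $N$ and apply $g_*$. This proves (1), and shows
that the quotient in (2) is a direct summand of
$$\sigma_*\big((g_{1*}\omega_{Y_1}(R_1)/g_{1*}\omega_{Y_1})\otimes M_1\big).$$
As $\sigma_*$ is exact, lemma \ref{lem:weight} finishes the proof.
\end{proof}

\section{Approximate Splittings}

Let $\E$ be a vector bundle of rank $r$ on a variety $Y$. For $k\ge1$, the
bundle $S^k\E$ has rank $\ell=\binom{k+r-1}{r-1}$ and determinant
$(\det\E)^a$, where $a=k\ell/r=\binom{k+r-1}{r}$. By an \emph{approximate
splitting} of $\E$ we mean an injection of sheaves
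$$\phi:N_1\oplus\dots\oplus N_\ell\longrightarrow S^k\E$$
for some $k$, where the $N_i$ are line bundles. Its \emph{defect} is the
effective $\Q$-divisor $Z=\frac1a\operatorname{div}(\det\phi)$. Approximate
splittings and their defects pull back under dominant morphisms.

Let $\pi:P=\PP(\E)\to Y$ be the projection and $\xi=O_P(1)$. The components of
$\phi$ are sections $\phi_i$ of $k\xi-N_i$. Since $K_{P/Y}=-r\xi+\det\E$, we
have
\begin{equation}\label{eq:delta}
\Delta:=\frac1a\sum_i\operatorname{div}(\phi_i)\ \sim_\Q\ -K_{P/Y}+\pi^*Z .
\end{equation}
On a general fiber, $\Delta$ is a divisor of basis type in the sense of Fujita
and Odaka \cite{FO}. Such divisors were used to prove positivity theorems for
families of Fano varieties over curves in \cite{CP} and \cite{XZ}, and we borrow
that idea. We need to control $\Delta$ on the special fibers as well. Write
$\mathcal J$ for the multiplier ideal.

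\begin{lemma}\label{lem:wronskian}
Suppose that $Y$ is smooth and that $Z$ has simple normal crossing support.
Then $\mathcal J(\theta\Delta)\supseteq O_P(-\pi^*\lfloor\theta Z\rfloor)$ for
all rational $0\le\theta<1$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation of a prime divisor on a smooth birational model $P'$
of $P$. Let $O_v$ be its valuation ring, and let $\ld(v)=1+v(K_{P'/P})$. We
first show that
\begin{equation}\label{eq:val}
v(\Delta)\le v(Z)+\ld(v)-v(Z_{red}).
\end{equation}

Near the center of $v$, trivialize $\E$ and the $N_i$, and choose affine
coordinates $z_1,\dots,z_{r-1}$ on the fibers. The $\phi_i$ become polynomials
in $z$ of degree at most $k$ with coefficients in $O_Y$. Put
$\partial_j=\partial/\partial z_j$. The matrix
$(\partial^\beta z^\alpha)_{|\alpha|,|\beta|\le k}$ is triangular with nonzero
constant diagonal entries. So the Wronskian
$\det(\partial^\beta\phi_i)_{|\beta|\le k}$ is a nonzero constant times
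$\det\phi$.

Let $T$ be the $O_v$-module of derivations of $O_v$ which preserve the maximal
ideal. For $\vartheta\in T$ and any rational function $f$ we have
$v(\vartheta f)\ge v(f)$. Hence $T$ is contained in
$T'=T_P(-\log\pi^*Z_{red})\otimes O_v$. Comparing logarithmic volume forms
shows that $T'/T$ has length $\ld(v)-v(Z_{red})$. Let
$T_0'=\bigoplus_jO_v\partial_j\subseteq T'$, and choose a basis
$\vartheta_1,\dots,\vartheta_{r-1}$ of $T\cap T_0'$. If $J$ is the matrix
expressing this basis in terms of the $\partial_j$, then
$$v(\det J)=\operatorname{length}T_0'/(T\cap T_0')\le\ld(v)-v(Z_{red}).$$

The operators
$\vartheta^\beta=\vartheta_1^{\beta_1}\cdots\vartheta_{r-1}^{\beta_{r-1}}$,
$|\beta|\le k$, are obtained from the $\partial^\beta$ by a block triangular
matrix with diagonal blocks $S^0J,\dots,S^kJ$. Its determinant is $(\det J)^a$.
The $\vartheta^\beta$ do not decrease $v$, so
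$$a\,v(\Delta)=\sum_iv(\phi_i)\le v\big(\det(\vartheta^\beta\phi_i)\big)
=a\,v(\det J)+a\,v(Z).$$
This proves (\ref{eq:val}).

Choose $c<1$ which is at least $\theta$ and at least every coefficient of the
fractional part $\{\theta Z\}$. Since $\ld(v)\ge v(Z_{red})$, the inequality
(\ref{eq:val}) gives
$$\theta v(\Delta)\le v(\lfloor\theta Z\rfloor)+c\,v(Z_{red})
+c\,(\ld(v)-v(Z_{red}))<v(\lfloor\theta Z\rfloor)+\ld(v).$$
As this holds for all $v$, the lemma follows.
\end{proof}

Fix $h\ge1$. For $p\ge1$ set
$$\alpha_p=\prod_{j=0}^{p-1}\Big(1+\frac jh\Big),\qquad
\beta_p=\prod_{j=0}^{p-1}\Big(1-\frac jh\Big),$$
$$\delta_p=\min\Big\{(\alpha_p-\beta_p)^{1/p},\
1-\frac{\beta_p^2}{(p\cdot p!)^2\,\alpha_{2p-1}}\Big\}.$$
Thus $0\le\delta_p\le1$ and $\delta_1=0$. Moreover $\delta_p<1$ if and only if
$h\ge p$. The next lemma counts sections by cutting with hyperplanes, in the
manner of the Le Potier--Simpson estimate.

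\begin{lemma}\label{lem:count}
Let $X$ be a normal projective variety of dimension $p\ge1$, and let $E$ be a
nef vector bundle on $X$. Put $\E=E^{\oplus h}$ and $r=\operatorname{rk}\E$.
Let $A$ be an ample $\Q$-divisor and $H=\det\E+rA$. For every $\eta>0$, the
bundle $\E$ has an approximate splitting whose defect is $\Q$-linearly
equivalent to $zH$ for a rational number $0\le z\le\delta_p+\eta$.
\end{lemma}

\begin{proof}
Choose $q$ so that $O(1)=qH$ is a very ample line bundle, and let
$\kappa=q^pH^p$ be its degree. Let $k$ be large and divisible, and put
$V=S^k\E\otimes O(kA)$. Since $\xi+A$ is ample on $\PP(\E)$, the bundle $V$ is
globally generated and
\begin{equation}\label{eq:RR}
h^0(V)=\frac{k^{p+r-1}}{(p+r-1)!}\,\Sigma+O(k^{p+r-2}),\qquad
\Sigma=(\xi+A)^{p+r-1}.
\end{equation}
Also $\det V=aH$. All error terms below refer to $k\to\infty$.

For an integer $s\ge0$, the images of all the maps $O(s)\to V$ span a subbundle
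$V^s$ over a dense open set. These subbundles decrease with $s$, and $V^0=V$.
Choose very general hyperplane sections $D_1,\dots,D_p$, and put $X_0=X$ and
$X_l=D_1\cap\dots\cap D_l$. Then $X_l$ is integral for $l<p$, and $C=X_{p-1}$
is a smooth curve. The set $X_p$ consists of $\kappa$ reduced points, which lie
in all the open sets just mentioned, for all $k$ and $s$.

Let $U^u\subseteq V|_C$ be the step of the Harder--Narasimhan filtration
consisting of the slopes $\ge u\kappa$. Every map $O_C(s)\to V|_C$ lands in
$U^s$. In particular $V^s_x\subseteq U^s_x$ for $x\in X_p$.

Filter $H^0(V)$ by the order of vanishing along $D_1$. The quotient of order
$s_1$ embeds in $H^0(X_1,V(-s_1))$, and its image consists of sections which
lie in $V^{s_1}(-s_1)$ near $X_p$. Filter this image by the order of vanishing
along $X_2$, and continue in this way. Dividing by an equation of $X_{l+1}$ in
$X_l$ preserves the property of lying in a subbundle. The last division
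produces a section of $V(-|s|)|_C$, where $|s|=s_1+\dots+s_p$, which we
evaluate on $X_p$. Hence
$$h^0(V)\le\sum_{x\in X_p}\ \sum_{s\in\mathbb N^p}
\dim\big(V_x^{s_1}\cap U_x^{|s|}\big).$$

Fix a point $x$ at which the inner sum is largest. Choose a basis
$e_1,\dots,e_\ell$ of $V_x$ adapted to both filtrations. Let $w_i$ be the
largest $s$ with $e_i\in V^s_x$, and let $u_i$ be the largest $u$ with
$e_i\in U^u_x$. Then $0\le w_i\le u_i$, and the inner sum is
$$\sum_i\#\{s\in\mathbb N^p: s_1\le w_i,\ |s|\le u_i\}.$$

The $\Q$-twisted bundle $\E\langle A\rangle|_C$ is ample of degree $\kappa/q$.
Write its Harder--Narasimhan slopes, with multiplicity, as
$b_1\kappa/q,\dots,b_r\kappa/q$. Then $b_j\ge0$ and $\sum b_j=1$. Tensor
products of semistable bundles on $C$ are semistable, so the $u_i$ are the
numbers $q^{-1}\sum_j\gamma_jb_j$ with $\gamma\in\mathbb N^r$ and $|\gamma|=k$.
In particular $u_i\le k/q$, and therefore
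\begin{equation}\label{eq:count}
h^0(V)\le\frac{\kappa}{p!}\sum_i\big(u_i^p-(u_i-w_i)^p\big)+O(\ell k^{p-1}).
\end{equation}

Each $e_i$ is the value at $x$ of a map $O(w_i)\to V$. After twisting by $-kA$,
these maps form an approximate splitting of $\E$. Put $\bar u_i=qru_i/k$ and
$\bar w_i=qrw_i/k$, and let $\langle\ \rangle$ denote the average over $i$.
Then $\langle\bar u\rangle=1$. The defect is $\Q$-linearly equivalent to $zH$,
where
$$z=1-\frac qa\sum_iw_i=1-\langle\bar w\rangle
=\langle\bar u-\bar w\rangle\ge0 .$$

It remains to bound $z$. Put
$$c_m=\frac{r^m}{r(r+1)\cdots(r+m-1)},\qquad\text{so that}\quad
\frac1{m!}\le c_m\le1 .$$
Let $s_{(m)}$ be the complete symmetric polynomial of degree $m$. The average
$\langle\bar u^m\rangle$ is a Riemann sum for the mean of $(r\sum y_jb_j)^m$
over the standard simplex, and that mean is $c_m\,m!\,s_{(m)}(b)$. The list $b$
consists of $h$ copies of one list, so lemma \ref{lem:schur} gives
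\begin{equation}\label{eq:upper}
\langle\bar u^m\rangle\le c_m\alpha_m+o(1).
\end{equation}

The number $\Sigma$ is $s_{(p)}$ evaluated on the Chern roots of
$\E\langle A\rangle$, and these are $h$ copies of the Chern roots of
$E\langle A\rangle$. Schur polynomials of degree $p$ are nonnegative on the
latter by the theorem of Fulton and Lazarsfeld \cite{FL}, applied on a finite
cover where $A$ is integral. So lemma \ref{lem:schur} also gives
$p!\,\Sigma\ge\beta_pH^p$. Multiplying (\ref{eq:count}) by
$p!(qr/k)^p/(\kappa\ell)$ and using (\ref{eq:RR}), we find
\begin{equation}\label{eq:lower}
c_p\beta_p\le\langle\bar u^p-(\bar u-\bar w)^p\rangle+o(1).
\end{equation}

By Jensen's inequality, (\ref{eq:upper}) and (\ref{eq:lower}),
$$z^p\le\langle(\bar u-\bar w)^p\rangle\le\alpha_p-\beta_p+o(1).$$
On the other hand $0\le\bar w\le\bar u$, so the Cauchy--Schwarz inequality gives
$$\langle\bar u^p-(\bar u-\bar w)^p\rangle\le p\langle\bar w\bar u^{p-1}\rangle
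\le p\,\langle\bar w\rangle^{1/2}\langle\bar u^{2p-1}\rangle^{1/2}.$$
Thus $\beta_p/p!\le p\,(1-z)^{1/2}\alpha_{2p-1}^{1/2}+o(1)$. The two estimates
together say that $z\le\delta_p+o(1)$.
\end{proof}

\section{Geometric Positivity}

Define
$$\tau_0=0,\qquad\tau_n=1-\prod_{p=1}^n(1-\delta_p),\qquad t(n,h)=h\,\tau_n .$$

\begin{thm}\label{thm:main}
Let $E$ be a nef vector bundle on a projective variety $X$ of dimension
$n\ge1$. Let $\lambda$ be a partition of length at most $h$, and let $L$ be a
line bundle.
\begin{enumerate}
\item If $L-t(n,h)\det E$ is nef, then $\BS^\lambda(E)\otimes L$ is
geometrically semipositive.
\item If $L-t(n,h)\det E$ is nef and big, then $\BS^\lambda(E)\otimes L$ is
geometrically positive.
\item We have $t(n,h)=h$ for $h<n$, and $t(n,h)<h$ for $h\ge n$. Moreover
$$t(1,h)=0,\qquad t(2,h)\le\sqrt{2h},\qquad
t(n,h)\le2\sum_{p=2}^nh^{1-1/p}.$$
\end{enumerate}
\end{thm}

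A big vector bundle has big determinant. So for $h\ge n$ this strengthens both
halves of \cite[Theorem 2]{A}. For $h<n$ no exponent below $h$ works (example
\ref{ex:sharp}).

As in Manivel's proof of Demailly's theorem (see \cite[\S7.3.B]{L}), we work
with symmetric powers of $\E=E^{\oplus h}$. The proof rests on the following
lemma.

\begin{lemma}\label{lem:induction}
Let $Y\xrightarrow{g}W\xrightarrow{f}X$ be morphisms of projective varieties,
with $Y$ smooth and $\dim fg(Y)\le d$. Let $M$ be a line bundle on $W$ such that
$M-\tau_d\det\E$ is ample. Then
$g_*\omega_Y\otimes M\otimes S^j\E\in\ga(W)$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $M$ is ample and $\E$ is trivial on
$Y$, so the projection formula applies. Let $d\ge1$. Since
$\tau_{d-1}\le\tau_d$ and $\det\E$ is nef, we may assume that $\dim fg(Y)=d$.

Note that $\tau_d=\tau_{d-1}+(1-\tau_{d-1})\delta_d$. Choose a rational number
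$\theta\in[0,1)$ with $\theta\le1-\tau_{d-1}$, a number $\eta>0$, and an ample
$\Q$-divisor $A$ on $X$, and put $H=\det\E+rA$. If $\theta$ is close to
$1-\tau_{d-1}$ and $\eta$ and $A$ are small, then
$M-(1-\theta)\det\E-\theta(\delta_d+\eta)H$ is ample on $W$.

Apply lemma \ref{lem:count} on the normalization of $fg(Y)$, and pull the
result back to $Y$. We get an approximate splitting of $\E$ on $Y$ with defect
$Z\sim_\Q zH$, where $0\le z\le\delta_d+\eta$. The image of $Z$ in $X$ has
dimension less than $d$. Blowing up $Y$ does not change $g_*\omega_Y$, so we
may assume that $Z$ has simple normal crossing support. Since $H$ is nef on $W$,
\begin{equation}\label{eq:ample}
M-(1-\theta)\det\E-\theta zH\quad\text{is ample on }W.
\end{equation}

Let $\pi:P\to Y$ and $\Delta$ be as in (\ref{eq:delta}). By lemma
\ref{lem:wronskian} the sheaves
\begin{align*}
\F_0&=g_*\omega_Y(-\lfloor\theta Z\rfloor)\otimes M\otimes S^j\E,\\
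\F_1&=g_*\big(\omega_Y\otimes
\pi_*(O_P(j)\otimes\mathcal J(\theta\Delta))\big)\otimes M,\\
\F_2&=g_*\omega_Y\otimes M\otimes S^j\E
\end{align*}
satisfy $\F_0\subseteq\F_1\subseteq\F_2$. We verify the hypotheses of lemma
\ref{lem:sandwich}.

Let $\nu:P'\to P$ be a log resolution of $\Delta$, and put
$$N=\nu^*(j\xi+M-K_{P/Y})-\lfloor\theta\nu^*\Delta\rfloor .$$
Then $\F_1$ is the direct image of $\omega_{P'}(N)$. By (\ref{eq:delta}),
$N-\{\theta\nu^*\Delta\}$ is $\Q$-linearly equivalent to the pullback of the
class
$$(j+(1-\theta)r)\,\xi+\big(M-(1-\theta)\det\E-\theta zH\big)$$
on $\PP(f^*\E)$. This class is ample by (\ref{eq:ample}), because $\xi$ is nef
and ample relative to $W$, and $\theta<1$. By lemma \ref{lem:cover}(1), the
direct image of $\omega_{P'}(N)$ on $\PP(f^*\E)$ is geometrically acyclic.
Hence so is $\F_1$.

Next, filter $\F_2/\F_0$ using the subsheaves
$\omega_Y(-\lfloor uZ\rfloor)$ for $0\le u\le\theta$. The divisor
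$\lfloor uZ\rfloor$ jumps at finitely many rational numbers $u\in(0,\theta]$.
Each jump is a reduced divisor $R$ supported on $Z$, with no component in
common with $\{uZ\}$. The corresponding quotient of the filtration is
$$\big(g_*\omega_Y(N_u+R)/g_*\omega_Y(N_u)\big)\otimes S^j\E,$$
where
$$N_u=g^*M-\lfloor uZ\rfloor\sim_\Q\{uZ\}+g^*(M-uzH).$$
By lemma \ref{lem:cover}(2), this quotient is obtained by extensions and direct
summands from sheaves $\sigma_*(g_{1*}\omega_S\otimes M_1\otimes S^j\E)$. Here
$\sigma$ is finite, $M_1\sim_\Q\sigma^*(M-uzH)$, and the image of $S$ in $X$
has dimension less than $d$. The class $M-uzH-\tau_{d-1}\det\E$ is the sum of
the ample class (\ref{eq:ample}) and the nef class
$$(\theta-u)zH+(1-\theta-\tau_{d-1})\det\E .$$
So $M_1-\tau_{d-1}\det\E$ is ample, and these sheaves are geometrically acyclic
by induction. Therefore $\F_2/\F_0\in\ga(W)$, as required.
\end{proof}

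\begin{proof}[Proof of theorem \ref{thm:main}]
The bundle $\BS^\lambda(E)$ is a direct summand of
$S^{\lambda_1}E\otimes\dots\otimes S^{\lambda_h}E$, and hence of $S^j\E$ with
$j=|\lambda|$. Also $t(n,h)\det E=\tau_n\det\E$. So it suffices to treat
$V=S^j\E\otimes L$.

For (1), consider the class of sheaves $\F$, on arbitrary projective varieties
$W$, such that $\F\otimes f^*V\in\ga(W)$ for every $f:W\to X$. It is closed
under extensions and direct summands, and under direct images by the projection
formula. It contains $g_*\omega_Y\otimes L'$ for $L'$ ample, by lemma
\ref{lem:induction} with $d=n$ and $M=L'\otimes f^*L$. Thus it contains $\ga$.

For (2), let $g:Y\to X$ be a surjection from a smooth projective variety. By
Kodaira's lemma and nefness, there is an effective Cartier divisor $\Gamma$ on
$X$ such that $L-\tau_n\det\E-\epsilon\Gamma$ is ample for all small
$\epsilon>0$. Blow up $Y$ so that $g^*\Gamma$ has simple normal crossing
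support, and take $\epsilon$ small and rational. Apply lemma \ref{lem:cover}(1)
with $N=g^*L$, $B=\epsilon g^*\Gamma$, $R=0$ and $D=L-\epsilon\Gamma$. It shows
that $g_*\omega_Y\otimes V$ is a direct summand of
$\sigma_*(g_{1*}\omega_{Y_1}\otimes M_1\otimes S^j\E)$, with
$M_1-\tau_n\det\E$ ample. This sheaf is geometrically acyclic by lemma
\ref{lem:induction}.

The first sentence of (3) holds because $\delta_p<1$ exactly when $h\ge p$. For
the rest, note that $\tau_n\le\sum_{p\le n}\delta_p$, $\delta_1=0$ and
$\delta_2\le\sqrt{2/h}$. It remains to see that $\delta_p\le2h^{-1/p}$. This is
clear if $h\le2^p$. If $h>2^p$, put $y=p(p-1)/(2h)$. Since
$p(p-1)\le\frac34\,2^p$, we have $y\le3/8$. Expanding the products gives
$\alpha_p-\beta_p\le2\sinh y\le\frac83y\le2^p/h$.
\end{proof}

\section{The Optimal Exponent}

We begin with the lower bound. It is a variant of the homogeneous examples of
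Demailly \cite{D}.

\begin{ex}\label{ex:sharp}
Let $n\ge2$, let $\lambda$ have length $h\ge1$, and put $m=\min(h,n-1)$ and
$c=n-m$. On $\PP^n$ let $Q=T_{\PP^n}(-1)$ and $E=Q\oplus O^{\oplus h}$. Then
$E$ is globally generated with determinant $O(1)$. The bundle $\BS^\lambda(E)$
has $\BS^{(\lambda_1,\dots,\lambda_m)}(Q)$ as a direct summand, and the twist
of this summand by $\omega\otimes O(m)$ is $\BS^\gamma(Q)$ with
$$\gamma=(\lambda_1-c-1,\dots,\lambda_m-c-1,-c-1,\dots,-c-1).$$
Bott's algorithm turns $(\gamma,0)$ in $c$ steps into the dominant weight
$$(\lambda_1-c-1,\dots,\lambda_m-c-1,-c,\dots,-c).$$
Hence $H^c(\PP^n,\omega\otimes\BS^\lambda(E)\otimes O(m))\ne0$.

Now let $\psi:\PP^n\to\PP^n$ raise the coordinates to the power $N\ge1$. Since
$\omega$ is a direct summand of $\psi_*\omega$, the sheaf
$\omega\otimes\BS^\lambda(\psi^*E)\otimes O(mN)$ also has nonzero $H^c$. So
$\BS^\lambda(\psi^*E)\otimes L$ is not geometrically semipositive for
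$L=O(mN-1)$, although $L-(m-1/N)\det\psi^*E$ is trivial. Thus no number smaller
than $\min(h,n-1)$ can replace $t(n,h)$ in theorem \ref{thm:main}, even for a
fixed $\lambda$ and globally generated bundles.
\end{ex}

\begin{thm}\label{thm:quot}
Let $E$ be a nef vector bundle on a projective variety $X$ of dimension
$n\ge1$. Suppose that $E$ is a quotient of a geometrically semipositive bundle.
Then $\BS^\lambda(E)\otimes(\det E)^{\min(h,n-1)}$ is geometrically
semipositive for every partition $\lambda$ of length $h$.
\end{thm}

The hypothesis holds, for instance, for quotients of direct sums of nef line
bundles, and for quotients of $F\otimes\det F$ with $F$ nef. When $E$ is
globally generated the theorem also follows from \cite[Theorem 2]{A}, by
Serre's observation that $E$ is then an extension of a bundle of rank at most
$n$ by a trivial bundle.

Two lemmas are needed for the general case.

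\begin{lemma}\label{lem:restrict}
If $\F\in\ga(X)$ and $H$ is a general member of a base point free linear system
on $X$, then $\F(H)|_H\in\ga(X)$.
\end{lemma}

\begin{proof}
We follow the construction of $\F$. Let $f:Y\to X$ be a morphism, let $\F'$ be
coherent on $Y$, and put $H'=f^*H$. A general $H$ contains no associated point
of $R^1f_*\F'$, and $H'$ contains none of $\F'$. So
$$(f_*\F')(H)|_H=f_*(\F'(H')|_{H'}).$$
This handles direct images. It also handles the sheaves $f_*\omega_Y\otimes L$,
because $H'$ is then smooth or empty and
$\omega_Y(H')|_{H'}=\omega_{H'}$. Finally, restriction to a general $H$
preserves direct sums and any given short exact sequence.
\end{proof}

Call a vector bundle $V$ on $X$ \emph{$d$-semipositive} if
$\F\otimes V\in\ga(X)$ for all $\F\in\ga(X)$ with support of dimension at most
$d$. Every bundle is $d$-semipositive for $d\le0$, since a sheaf of finite
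length is an iterated extension of structure sheaves of points. Tensoring with
a geometrically semipositive bundle preserves $d$-semipositivity.

\begin{lemma}\label{lem:resolution}
Let $0\to V_l\to\dots\to V_0\to V\to0$ be an exact sequence of vector bundles.
If each $V_i$ is $(d-i)$-semipositive, then $V$ is $d$-semipositive.
\end{lemma}

\begin{proof}
By induction on $l$ we may assume that $l=1$. Let $\F\in\ga(X)$ have support of
dimension at most $d$. Let $H$ be a general, sufficiently ample divisor. Then
$\operatorname{Ext}^1(V,V_1(H))=0$, so the inclusion $V_1\to V_1(H)$ extends to
$V_0$. This yields an exact sequence
$$0\to V_0\to V\oplus V_1(H)\to V_1(H)|_H\to0,$$
which remains exact after tensoring with $\F$. The outer terms then lie in
$\ga(X)$, by the hypotheses and lemma \ref{lem:restrict}. Hence so does
$\F\otimes V$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:quot}]
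The case $h\le n-1$ is \cite[Theorem 2]{A}. So it is enough to show that
$E^{\otimes k}\otimes(\det E)^m$ is $(m+1)$-semipositive for all $k\ge0$ and
all integers $m$, and then to take $m=n-1$. This is automatic for $m<0$. For
$m\ge0$ we use induction on $m$, and for fixed $m$ on $k$. The case $k=0$ holds
because $\det E$ is nef.

Let $G\to E$ be a surjection with $G$ geometrically semipositive, and let
$e=\operatorname{rk}E$. The Buchsbaum--Rim complex \cite[Appendix B.2]{L} is a
finite resolution of $E$ with terms
$$G_0=G,\qquad
G_i=\wedge^{e+i}G\otimes S^{i-1}(E^*)\otimes(\det E)^{-1}\quad(i\ge1).$$
Since $E^*=\wedge^{e-1}E\otimes(\det E)^{-1}$, for $i\ge1$ the bundle $G_i$ is
a direct summand of
$$G^{\otimes(e+i)}\otimes E^{\otimes(e-1)(i-1)}\otimes(\det E)^{-i}.$$
Tensor the resolution with $E^{\otimes(k-1)}\otimes(\det E)^m$. By induction
its $i$th term becomes $(m+1-i)$-semipositive for each $i\ge0$. Now apply lemma
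\ref{lem:resolution}.
\end{proof}

For an arbitrary nef bundle, the best exponent in dimension $n$ lies between
$\min(h,n-1)$ and $t(n,h)$. These bounds agree when $n=1$ or $h<n$. In the
remaining cases we have not determined it, and we do not know whether it stays
bounded as $h\to\infty$, even on surfaces.

\section{Corollaries of Theorem \ref{thm:main}}

The first corollary is the promised vanishing theorem. In high cohomological
degrees the exponent does not depend on $\dim X$.

\begin{cor}\label{cor:van}
Let $f:Y\to X$ be a surjective morphism of projective varieties, where $Y$ has
rational singularities and $\dim X=n$. Let $E$ be a nef vector bundle on $X$,
let $\lambda$ have length at most $h$, and let $1\le d\le n$. If
$L-t(d,h)\det E$ is nef and big, then
$$H^i(X,R^jf_*\omega_Y\otimes\BS^\lambda(E)\otimes L)=0$$
for all $i>n-d$ and all $j$. When $d=n$, one may tensor further with any
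geometrically semipositive bundle, and in particular with any product of
bundles as in theorem \ref{thm:main}(1).
\end{cor}

\begin{proof}
Replace $Y$ by a resolution. By Koll\'ar's theorems, $R^jf_*\omega_Y$ is
torsion free \cite[2.1]{Ko1} and is a direct summand of $g_*\omega_{Y'}$ for a
morphism $g:Y'\to X$ from a smooth projective variety \cite[2.24]{Ko2}. If
$R^jf_*\omega_Y\ne0$, then $g$ is surjective. So we may assume that $j=0$. The
case $d=n$ then follows from theorem \ref{thm:main}(2).

If $d<n$, put $V=\BS^\lambda(E)\otimes L$ and choose a general, sufficiently
ample divisor $H$ on $X$. The hypotheses are inherited by $f^{-1}H\to H$. By
the proof of lemma \ref{lem:restrict} and Serre vanishing, there is a
surjection
$$H^{i-1}(H,f_*\omega_{f^{-1}H}\otimes V)\to H^i(X,f_*\omega_Y\otimes V).$$
Its source is zero by induction on $n$.
\end{proof}

For smooth $Y=X$ and the exponent $h$, this is the vanishing theorem of
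Demailly \cite{D}, whose case $h=1$ is due to Griffiths \cite{G}. Manivel
weakened the positivity hypothesis to a numerical one \cite{M1}, and treated
the other Dolbeault groups \cite{M2}. Further vanishing ranges are due to
Laytimi and Nahm \cite{LN1,LN2} and to Liu and Yang \cite{LY}, and recent
numerical criteria for nef bundles to Zhang \cite{Z}. As far as we know, none
of these results gives acyclicity for all nef bundles and all partitions of
length $h$ with an exponent below $h$ in a given dimension $n\ge2$.

\begin{cor}
Let $E$ be a nef bundle with big determinant on a smooth projective variety $X$
of dimension at least two. If $\lambda$ has length $h$ and $m>\sqrt{2h}$, then
$$H^1(X,\BS^\lambda(E^*)\otimes(\det E)^{-m})=0 .$$
\end{cor}

\begin{proof}
Take $d=2$ in corollary \ref{cor:van} and apply Serre duality.
\end{proof}

\begin{cor}
Let $E$ be a nef bundle of rank $e\ge2$ on a projective variety of dimension
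$n$. Then $E^{\otimes k}\otimes(\det E)^m$ is geometrically semipositive for
all $k\ge0$ and all integers $m\ge t(n,e-1)$. It is geometrically positive if
$m>t(n,e-1)$ and $\det E$ is big.
\end{cor}

\begin{proof}
The bundle $E^{\otimes k}$ is a direct sum of bundles
$\BS^\lambda(E)\otimes(\det E)^c$, with $c\ge0$ and $\lambda$ of length less
than $e$.
\end{proof}

On a surface, then, any integer $m\ge\sqrt{2(e-1)}$ serves for all tensor
powers at once, where \cite{D} and \cite{A} require $m\ge e-1$.

\section{Appendix: Schur Polynomials}

We write $s_\mu$ for the Schur polynomial of a partition $\mu$. The constants
$\alpha_m$ and $\beta_m$ are those of section 2.

\begin{lemma}\label{lem:schur}
Let $x=(x_1,\dots,x_e)$, and let $y$ be the list formed by $h$ copies of $x$.
Then
$$\alpha_m\,s_{(1)}(y)^m-m!\,s_{(m)}(y)\qquad\text{and}\qquad
m!\,s_{(m)}(y)-\beta_m\,s_{(1)}(y)^m$$
are nonnegative linear combinations of the $s_\mu(x)$ with $|\mu|=m$.
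\end{lemma}

\begin{proof}
Let $f^\mu$ be the number of standard tableaux of shape $\mu$, and put
$\Pi_\mu=\prod_{(i,j)\in\mu}(h+j-i)$. The Cauchy identity and the hook content
formula \cite[Chapter I]{Mac} give
$$m!\,s_{(m)}(y)=\sum_{|\mu|=m}f^\mu\,\Pi_\mu\,s_\mu(x),\qquad
s_{(1)}(y)^m=h^m\sum_{|\mu|=m}f^\mu s_\mu(x).$$
So we must show that $h^m\beta_m\le\Pi_\mu\le h^m\alpha_m$. If $\mu$ has more
than $h$ rows, then $\Pi_\mu=0=\beta_m$. Otherwise all the factors of $\Pi_\mu$
are positive. List the boxes row by row. The factor belonging to the $(l+1)$st
box lies between $h-l$ and $h+l$. This gives the upper bound, and the lower
bound when $m\le h$. When $m>h$ we have $\beta_m=0$.
\end{proof}

\end{document}
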